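\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence of traveling waves\\
for the nonlocal Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional Gross--Pitaevskii equation with a nonlocal
interaction whose Fourier transform is bounded. A theorem of de Laire and
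L\'opez-Mart\'inez provides dark solitons for almost every speed below the
Landau speed. We give a short, self-contained proof of this theorem, in which
one explicit gradient step replaces the deformation argument. The proof
produces a soliton at each speed where the mountain pass level has finite
slope. When the Fourier transform of the interaction is nondecreasing on the
positive half-line, we check that the slope is always finite, and thus obtain
a soliton for every subsonic speed.
\end{abstract}

\noindent{\em Keywords:} Nonlocal Gross--Pitaevskii equation, traveling waves,
dark solitons, mountain pass, monotonicity trick.

\medskip
\noindent{\em 2020 Mathematics Subject Classification:} 35Q55; 35C07; 35C08; 35A15.

\section{Introduction}

\subsection{The problem}

A one-dimensional Bose gas with interaction potential $\W$ and unit density at
infinity is modeled by the equation
\[
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\big(\W*(1-|\Psi|^2)\big)
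\quad\text{in }\R\times\R,
\]
which also describes light beams in defocusing nonlocal media. A traveling wave
$\Psi(x,t)=u(x-ct)$ of speed $c>0$ corresponds to a solution of
\begin{equation}\label{TW}\tag{$S(\W,c)$}
icu'+u''+u\big(\W*(1-|u|^2)\big)=0\quad\text{in }\R.
\end{equation}
The constants of modulus one are the trivial solutions. By a dark soliton we
mean a nontrivial solution in the energy space
\[
\boE(\R)=\{u\in H^1_{\rm loc}(\R;\C):\ u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\}.
\]

For $\W=\delta_0$ the equation can be integrated, and dark solitons exist
exactly when $c<\sqrt2$ (see \cite{BGS}). For a class of nonlocal potentials,
de Laire and Mennuni \cite{dLM} constructed solitons by minimizing the energy
at fixed momentum, a method that does not prescribe the speed. De Laire and
L\'opez-Mart\'inez \cite{dLLM} then proved existence for almost every speed in
an explicit interval, under very weak assumptions on $\W$. Their theorem was
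restated in terms of the Landau speed in \cite{dLDLM}, and conditions giving
all subsonic speeds can be found in \cite{dLLM,dLLM2}. For the local equation
in the plane, existence for almost every subsonic speed is due to Bellazzini
and Ruiz \cite{BR}, and the remaining speeds are treated in a recent preprint
of Gui, Lai, Qin and Wei \cite{GLQW}.

The only proof of the theorem of de Laire and L\'opez-Mart\'inez that we are
aware of is the original one. The purpose of this note is to give a simpler one.

\subsection{Main results}

The following hypotheses are in force throughout the paper.
\begin{enumerate}[label=\textup{(H\arabic*)},start=0]
\item\label{H0} $\W$ is a real, even tempered distribution and
$\wh\W\in L^\infty(\R)$.
\item\label{H1} $c_L^2:=\essinf_{\xi\in\R}\big(\xi^2+2\wh\W(\xi)\big)>0$.
\end{enumerate}
The number $c_L>0$ is the Landau speed. The function $\wh\W$ may be
discontinuous and may change sign.

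\begin{theorem}[de Laire and L\'opez-Mart\'inez]\label{thm:ae}
Assume \ref{H0} and \ref{H1}. For almost every $c\in(0,c_L)$, equation
\eqref{TW} has a nontrivial solution $u\in\boE(\R)$, with $\inf_\R|u|>0$.

In particular, if \ref{H0} holds and $\wh\W(\xi)\geq\sigma-\kappa\xi^2$ a.e.,
with $\sigma>0$ and $\kappa\in[0,1/2]$, then such a solution exists for almost
every $c\in(0,\sqrt{2\sigma})$.
\end{theorem}

The second assertion follows from the first, because in that case
$c_L^2\geq2\sigma$. It contains Theorem~1.1 and Corollary~1.2 of \cite{dLLM}.

We keep two ideas from the earlier work. The first, taken from \cite{dLLM}, is
to look for $|u|$ as a mountain pass point, in the sense of \cite{AR}, of a
functional $J_c$ that is singular where $|u|$ vanishes. The second is the
monotonicity trick of Struwe \cite{Struwe}, developed by Jeanjean
\cite{Jeanjean} and by Jeanjean and Toland \cite{JT}: the slope of the mountain
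pass level with respect to a parameter controls the highest points of almost
optimal paths. The rest of the proof in \cite{dLLM} is replaced by three
elementary observations.

\begin{itemize}
\item Almost critical points are found by applying one explicit gradient step
to a path (Proposition~\ref{prop:main}). This replaces the deformation lemma on
an open set \cite[Lemma~3.3]{dLLM}, the two proofs in the appendix of
\cite{dLLM}, and the argument by contradiction in
\cite[Proposition~3.9]{dLLM}. The length of the step tends to zero, so the
singularity of $J_c$ causes no difficulty.
\item One pointwise inequality bounds $|u|$ from above and from below, and
gives the bound in $H^1$ (Lemma~\ref{lem:bound}). This replaces the analysis of
the singular term in \cite[Lemma~3.7]{dLLM}. It also avoids a coercivity
property that can fail when $\wh\W$ changes sign (Remark~\ref{rem:coercive}).
\item One estimate, valid when $|u|$ is uniformly close to $1$
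(Lemma~\ref{lem:small}), shows both that the mountain pass level is positive
and that the limit is nontrivial. No concentration-compactness lemma is needed.
\end{itemize}
The proof is contained in Sections~\ref{sec:var} and~\ref{sec:ae}, and it
invokes no result from critical point theory. Apart from Plancherel's identity
and basic properties of $H^1(\R)$, it uses only Lebesgue's theorem that a
monotone function has a finite derivative almost everywhere.

The same method gives existence for all speeds under a monotonicity assumption.

\begin{theorem}\label{thm:all}
Assume \ref{H0}, and suppose that $\wh\W$ is nondecreasing on $(0,\infty)$,
with $\wh\W(0^+)=1$. Then, for every $c\in(0,\sqrt2)$, equation \eqref{TW} has
a nontrivial solution $u\in\boE(\R)$, with $\inf_\R|u|>0$.
\end{theorem}

This extends Theorem~1.3 of \cite{dLLM}, where it is also required that
$\wh\W$ be Lipschitz and that $\W$ be a multiple of $\delta_0+\mu$, with $\mu$
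a finite measure such that $\norm{\mu^-}<1$. The proof given there relies on a
priori bounds, a Pohozaev identity and a profile decomposition. Ours, in
Section~\ref{sec:all}, is a direct comparison of the functionals at two nearby
speeds. We do not recover the results for all speeds in
\cite[Theorem~4.1]{dLLM} and \cite{dLLM2} that allow $\wh\W$ to decrease.

\subsection{Examples}

The Gaussian potential $\wh\W(\xi)=e^{-\lambda\xi^2}$, with
$0<\lambda\leq1/2$, and the soft core potential
$\wh\W(\xi)=\sin(\lambda\xi)/(\lambda\xi)$, with $0<\lambda\leq\sqrt3$, satisfy
the hypotheses of Theorem~\ref{thm:ae} with $c_L=\sqrt2$. Both families are
studied in \cite{dLLM}. An example for Theorem~\ref{thm:all} is
\[
\W=2\delta_0-\frac{\sin x}{\pi x},\qquad \wh\W=2-\mathbf 1_{[-1,1]}.
\]
This potential is not a finite measure, so it is not covered by the results for
all speeds in \cite{dLLM,dLLM2}.

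\subsection{Notation}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$, and $\norm{\cdot}$ for the
norm of the real Hilbert space $H^1(\R)$, so that $\norm{v}_\infty\leq\norm{v}$.
The symbol $\nabla$ denotes the gradient in $H^1(\R)$. We set
$\wh f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx$ and $M=\norm{\wh\W}_\infty$. By
\ref{H0}, convolution with $\W$ is a symmetric operator of norm $M$ on real
$L^2(\R)$, and it maps $H^1(\R)$ into itself. Its quadratic form is
\[
Q(f)=\int_\R(\W*f)f=\frac1{2\pi}\int_\R\wh\W(\xi)|\wh f(\xi)|^2\,d\xi.
\]
Given $v\in H^1(\R)$, we always write $\rho=1+v$ and $\eta=1-\rho^2$.

\section{The variational setting}\label{sec:var}

Consider the convex sets
\[
\Omega=\{v\in H^1(\R):\ \inf_\R\rho>0\},\qquad
\Omega_R=\{v\in H^1(\R):\ \norm{v}\leq R,\ \rho\geq1/R\},\quad R\geq1.
\]
The set $\Omega$ is open. For $c>0$ and $v\in\Omega$, we define as in \cite{dLLM}
\[
J_c(v)=\frac12\norm{v'}_2^2+\frac14Q(\eta)-\frac{c^2}{8}P(v),
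\quad\text{where}\quad
P(v)=\int_\R\frac{\eta^2}{\rho^2}=\int_\R\Big(\rho-\frac1\rho\Big)^2.
\]
The first lemma records the routine properties of $J_c$; compare
\cite[Proposition~2.4 and Lemma~3.1]{dLLM}.

\begin{lemma}\label{lem:J}
The functional $J_c$ is of class $C^1$ on $\Omega$, and $\nabla J_c$ is
Lipschitz on each $\Omega_R$. If $v\in\Omega\setminus\{0\}$ is a critical point
of $J_c$, then \eqref{TW} has a nontrivial solution $u\in\boE(\R)$ with
$|u|=\rho$.
\end{lemma}

\begin{proof}
Differentiating in the direction $\phi\in H^1(\R)$, we find
\begin{equation}\label{eq:dJ}
J_c'(v)\phi=\int_\R\big(v'\phi'+N(v)\phi\big),\qquad
N(v)=-\rho\,(\W*\eta)-\frac{c^2}{4}(\rho-\rho^{-3}).
\end{equation}
On $\Omega_R$ we have $1/R\leq\rho\leq1+R$. Hence $v\mapsto\W*\eta$ and
$v\mapsto\rho-\rho^{-3}$ are bounded Lipschitz maps from $\Omega_R$ to
$L^2(\R)$, and $v\mapsto\rho$ is a bounded Lipschitz map from $\Omega_R$ to
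$L^\infty(\R)$. Thus $N:\Omega_R\to L^2(\R)$ is Lipschitz, which proves the
first assertion.

At a critical point we have $\rho''=N(v)$, and $N(v)$ is continuous, so
$\rho\in C^2(\R)$. Let $u=\rho e^{i\theta}$, where
$\theta'=\frac c2(\rho^{-2}-1)$. Since $\rho^2(\theta'+c/2)$ is constant,
\begin{align*}
e^{-i\theta}(u''+icu')
&=\rho''-\rho\theta'(\theta'+c)+\frac i\rho\big(\rho^2(\theta'+c/2)\big)'\\
&=\rho''+\frac{c^2}4(\rho-\rho^{-3})=-\rho\,(\W*\eta),
\end{align*}
which is \eqref{TW}. Finally, $\eta\in L^2(\R)$,
$\norm{u'}_2^2=\norm{v'}_2^2+c^2P(v)/4<\infty$, and $|u|$ is not constant.
\end{proof}

We next show that upper bounds for $J_c$ and $P$ confine $v$ to some
$\Omega_R$. Inequality \eqref{eq:G} below is a version of the Modica--Mortola
trick from the theory of phase transitions (see \cite{Modica}).

\begin{lemma}\label{lem:bound}
Given $c,K>0$, there is $R\geq1$ such that every $v\in\Omega$ with
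$J_c(v)\leq K$ and $P(v)\leq K$ belongs to $\Omega_R$.
\end{lemma}

\begin{proof}
Let $m=\sup_\R\rho\geq1$. Since $|Q(\eta)|\leq M\norm{\eta}_2^2\leq Mm^2K$, the
definition of $J_c$ gives $\norm{v'}_2\leq Cm$, with $C$ depending only on $c$,
$K$ and $M$. The function $G(s)=s^2-1-2\log s$ satisfies $G(1)=0$ and
$G'(s)=2(s-1/s)$. Therefore
\begin{equation}\label{eq:G}
G(\rho(x))=2\int_{-\infty}^x\Big(\rho-\frac1\rho\Big)\rho'\leq2C\sqrt K\,m,
\quad\text{for all }x\in\R.
\end{equation}
In particular $G(m)\leq2C\sqrt K\,m$. As $G$ grows quadratically, this bounds
$m$, and hence $\norm{v'}_2$. As $G(0^+)=\infty$, inequality \eqref{eq:G} now
bounds $\rho$ away from zero. Lastly, $|v|\leq|v|(1+1/\rho)=|\rho-1/\rho|$, so
$\norm{v}_2^2\leq K$.
\end{proof}

\begin{remark}\label{rem:coercive}
In \cite[Lemma~3.8]{dLLM}, the bound in $H^1(\R)$ is attributed to the
coercivity of $\frac12\norm{v'}_2^2+\frac14Q(\eta)$. This quantity need not be
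bounded below. Indeed, if $\wh\W(\xi)=\max\{1-\xi^2/4,-1\}$ and $\phi\geq0$ is
a sufficiently concentrated bump function, then $Q(\phi^2)<0$, and the quantity
tends to $-\infty$ along $v=t\phi$ as $t\to\infty$. Lemma~\ref{lem:bound} shows
that the bound holds for such potentials as well.
\end{remark}

The condition $c<c_L$ enters only through the following estimate.

\begin{lemma}\label{lem:small}
Let $c\in(0,c_L)$. There exist $a>0$ and $r\in(0,1/2]$ such that
\[
J_c'(v)v\geq2a\norm{v}^2\quad\text{and}\quad J_c(v)\geq a\norm{v}^2,
\quad\text{for all }v\in H^1(\R)\text{ with }\norm{v}_\infty\leq r.
\]
\end{lemma}

\begin{proof}
For some $a>0$ we have, almost everywhere,
\[
\xi^2+2\wh\W(\xi)-c^2\geq\max\{c_L^2-c^2,\ \xi^2-2M-c^2\}\geq3a(1+\xi^2).
\]
If $\norm{v}_\infty\leq1/2$, then $\eta=-2v-v^2$ and $\rho-\rho^{-3}=4v+O(v^2)$,
so that
\[
\norm{N(v)-2\W*v+c^2v}_2\leq C\norm{v}_\infty\norm{v}_2,
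\]
with $C$ depending only on $c$ and $M$. By \eqref{eq:dJ} and Plancherel's
identity, $J_c'(v)v\geq(3a-C\norm{v}_\infty)\norm{v}^2$. This gives the first
inequality for $r$ small. The second follows from it, since
$J_c(v)=\int_0^1J_c'(tv)v\,dt$.
\end{proof}

For $c\in(0,c_L)$, we define the admissible paths and the mountain pass level by
\[
\Gamma_c=\{g\in C([0,1],\Omega):\ g(0)=0,\ J_c(g(1))<0\},\qquad
\gamma(c)=\inf_{g\in\Gamma_c}\max_{t\in[0,1]}J_c(g(t)).
\]

\begin{lemma}\label{lem:level}
The function $\gamma$ is finite, positive and nonincreasing on $(0,c_L)$.
\end{lemma}

\begin{proof}
As in \cite[Lemma~3.6]{dLLM}, we use a long plateau. Fix $\delta\in(0,1)$ with
$2M\delta^2<c^2$. Let $\rho=\delta$ on $[-L,L]$, let $\rho=1$ outside
$[-L-1,L+1]$, and let $\rho$ be affine in between. Then
\[
J_c(v)\leq\frac12\norm{v'}_2^2+\int_\R\Big(\frac M4-\frac{c^2}{8\rho^2}\Big)\eta^2
\to-\infty,\quad\text{as }L\to\infty.
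\]
For $L$ large, the path $t\mapsto tv$ thus belongs to $\Gamma_c$, and
$\gamma(c)<\infty$. By Lemma~\ref{lem:small}, every $g\in\Gamma_c$ satisfies
$\norm{g(1)}_\infty>r$, so it passes through a point $v$ with
$\norm{v}_\infty=r$. At this point $J_c(v)\geq ar^2$, whence
$\gamma(c)\geq ar^2$. Finally, if $0<b<c$, then $J_c\leq J_b$ and
$\Gamma_b\subset\Gamma_c$, so $\gamma(c)\leq\gamma(b)$.
\end{proof}

\section{Existence for almost every speed}\label{sec:ae}

Both theorems rest on the following criterion. The first step of its proof is
the argument of Struwe and Jeanjean \cite{Struwe,Jeanjean,JT}. In the second
step we displace a path once, as is also done in the proof of the mountain pass
theorem by Ekeland's principle (see \cite{MW}). Here the displacement is given
by a formula, and no variational principle is needed.

\begin{proposition}\label{prop:main}
Let $c\in(0,c_L)$ be such that
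\begin{equation}\label{eq:slope}
\liminf_{b\uparrow c}\frac{\gamma(b)-\gamma(c)}{c-b}<\infty.
\end{equation}
Then $J_c$ has a critical point in $\Omega\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $J=J_c$ and $\gamma=\gamma(c)$. For $b\in(0,c)$, set $h=(c^2-b^2)/8$, so
that $J_b=J+hP$.

\smallskip
\noindent\emph{Step 1. The top of a good path is bounded.}
By \eqref{eq:slope}, there is $K>0$ such that $\gamma(b)<\gamma+Kh$ for
arbitrarily small values of $h\in(0,\gamma)$. For such an $h$, choose
$g\in\Gamma_b\subset\Gamma_c$ along which $J+hP\leq\gamma+Kh$, and let
\[
e(v)=\max\{J(v)-\gamma+h,\,0\}.
\]
At every point $v$ of the path where $e(v)>0$, we have
\begin{equation}\label{eq:top}
e(v)+hP(v)\leq(K+1)h.
\end{equation}
Thus $P(v)\leq K+1$, and also $J(v)\leq(K+1)\gamma$. By Lemma~\ref{lem:bound},
all these points lie in $\Omega_R$, for some $R$ independent of $h$.

\smallskip
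\noindent\emph{Step 2. One gradient step.}
Let $L$ be a Lipschitz constant for $\nabla J$ on $\Omega_{2R}$, and let
$\tau=1/(2LR^2)$. Take $v\in\Omega_R$ and $s\in[0,\tau]$. Since
$\nabla J(0)=0$, we have $s\norm{\nabla J(v)}\leq1/(2R)$. Hence, by Taylor's
formula and $Ls\leq1$,
\begin{equation}\label{eq:descent}
v-s\nabla J(v)\in\Omega_{2R}\quad\text{and}\quad
J\big(v-s\nabla J(v)\big)\leq J(v)-\frac s2\norm{\nabla J(v)}^2.
\end{equation}
Suppose that $(K+1)\sqrt h\leq\tau$, and consider the continuous map
\[
T(v)=v-\frac{e(v)}{\sqrt h}\,\nabla J(v).
\]
It fixes the points where $e=0$, and these include the endpoints of $g$,
because $h<\gamma$. At the other points of the path, \eqref{eq:descent} applies
with $s=e(v)/\sqrt h$, by \eqref{eq:top}. Therefore $T\circ g\in\Gamma_c$, and
some point $v=g(t)$ satisfies $J(T(v))\geq\gamma$. At this point $e(v)>0$,
since otherwise $J(T(v))=J(v)\leq\gamma-h$. Consequently,
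\[
\gamma\leq J(v)-\frac{e(v)}{2\sqrt h}\norm{\nabla J(v)}^2
\leq\gamma+e(v)\Big(1-\frac{\norm{\nabla J(v)}^2}{2\sqrt h}\Big).
\]
It follows that $J(v)\geq\gamma$ and $\norm{\nabla J(v)}^2\leq2\sqrt h$.
Letting $h\to0$, we obtain a sequence with
\begin{equation}\label{eq:PS}
v_n\in\Omega_R,\qquad J(v_n)\geq\gamma>0,\qquad\norm{\nabla J(v_n)}\to0.
\end{equation}

\smallskip
\noindent\emph{Step 3. The limit.}
If $\norm{v_n}_\infty\leq r$ along a subsequence, Lemma~\ref{lem:small} gives
$2a\norm{v_n}\leq\norm{\nabla J(v_n)}\to0$. Then $J(v_n)\to0$, which
contradicts \eqref{eq:PS}. As \eqref{eq:PS} is invariant under translations, we
may therefore assume that $|v_n(0)|\geq r$. A subsequence converges weakly in
$H^1(\R)$ and locally uniformly to some $v\in\Omega_R$, and $|v(0)|\geq r$.
The functions $\eta_n$ are bounded in $L^2(\R)$ and converge locally uniformly
to $\eta$. Thus $\eta_n\rightharpoonup\eta$, and hence
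$\W*\eta_n\rightharpoonup\W*\eta$, in $L^2(\R)$. For $\phi\in C_c^\infty(\R)$,
we also have $\rho_n\phi\to\rho\phi$ and $\rho_n^{-3}\phi\to\rho^{-3}\phi$
uniformly, with supports in a fixed compact set. By \eqref{eq:dJ},
$J'(v)\phi=\lim_nJ'(v_n)\phi=0$, and $J'(v)=0$ by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
By Lemma~\ref{lem:level} and Lebesgue's theorem, $\gamma$ has a finite
derivative at almost every $c\in(0,c_L)$. Condition \eqref{eq:slope} holds at
each of these speeds, so Proposition~\ref{prop:main} and Lemma~\ref{lem:J}
provide the solution.
\end{proof}

\section{Existence for every subsonic speed}\label{sec:all}

In this section $\W$ is as in Theorem~\ref{thm:all}, so that $\wh\W\geq1$ and
$c_L=\sqrt2$. To verify \eqref{eq:slope} at every speed, we turn paths for
$J_c$ into paths for $J_b$, with $b<c$, by slightly increasing first the
amplitude and then the width of each profile. The use of dilations in place of
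a Pohozaev identity is in the spirit of \cite{Jeanjean97}.

\begin{lemma}\label{lem:compare}
Let $c\in(0,\sqrt2)$. There exist $\ve,\beta,\Lambda>0$ with the following
property. For every small $t>0$, there is a continuous map
$\Phi:\Omega\to\Omega$ such that $\Phi(0)=0$ and, with $b=c\sqrt{1-\ve t}$,
\begin{equation}\label{eq:compare}
J_b(\Phi(v))\leq(1+\Lambda t)(1+\beta t)J_c(v),\quad\text{for all }v\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=5+c^2/2$, and fix $\ve\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\omega:=2M\sqrt\ve+7c^2\ve<\frac{c^2(2-c^2)}2.
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $c$, $M$ and $\ve$. For
$v\in\Omega$ and $0<t<\ve/2$, set
\[
q=\frac{\eta}{\rho^2+\ve},\qquad\tilde\rho=\rho(1-tq),\qquad
\tilde v=\tilde\rho-1,\qquad\tilde\eta=1-\tilde\rho^2.
\]
Since $|q|\leq1/\ve$, we have $\tilde\rho\geq\rho/2$. Moreover, $\tilde v$ is
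the composition of $v$ with a smooth function vanishing at $0$, so
$v\mapsto\tilde v$ is continuous from $\Omega$ to $\Omega$. Let $\Lambda$ be
the Lipschitz constant of $s\mapsto s(1-s^2)/(s^2+\ve)$ on $\R$, and define
\[
\Phi(v)=\tilde v(\cdot/\ell),\quad\text{with }\ell=1+\Lambda t.
\]
Then $|\tilde v'|\leq\ell|v'|$. The monotonicity of $\wh\W$ gives
$\wh\W(\xi/\ell)\leq\wh\W(\xi)$, and hence
$Q(\tilde\eta(\cdot/\ell))\leq\ell\,Q(\tilde\eta)$. Therefore
\[
8J_b(\Phi(v))\leq\ell\big(4\norm{v'}_2^2+2Q(\tilde\eta)-b^2P(\tilde v)\big).
\]
Writing $Q=Q(\eta)$, $P=P(v)$ and $D=\norm{\eta}_2^2$, it remains to prove
that, for small $t$,
\[
\Delta:=2Q(\tilde\eta)-b^2P(\tilde v)-(1+\beta t)(2Q-c^2P)\leq0.
\]

We have the pointwise expansions
\[
\tilde\eta=\eta\Big(1+\frac{2t\rho^2}{\rho^2+\ve}+O(t^2)\Big),\qquad
\frac{\tilde\eta^2}{\tilde\rho^2}
=\frac{\eta^2}{\rho^2}\Big(1+2t\,\frac{1+\rho^2}{\rho^2+\ve}+O(t^2)\Big).
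\]
The first one reads $\tilde\eta=\eta+2t(\eta-\ve q)+O(t^2)\eta$. Since
$|\ve q|\leq|\eta|$ and $2|\ve q|\leq\sqrt\ve\,|\eta|/\rho$, it yields
\[
Q(\tilde\eta)\leq(1+4t)Q+2tM\sqrt{\ve DP}+O(t^2)D.
\]
In the second one we use $1/y\geq2-y$, with $y=\rho^2+\ve$, to get
\[
\frac{1+\rho^2}{\rho^2+\ve}=1+\frac{1-\ve}{\rho^2+\ve}\geq3-\rho^2-3\ve,
\quad\text{so that}\quad
P(\tilde v)\geq(1+6t-6\ve t)P-2tD+O(t^2)P.
\]
Combining these bounds with $b^2=c^2(1-\ve t)$ and $2\sqrt{DP}\leq D+P$, we obtain
\[
\frac\Delta t\leq-(2+c^2)Q+2c^2D-\frac{c^2(2-c^2)}2P+\big(\omega+O(t)\big)(D+P).
\]
Since $Q\geq D$ and $c^2<2$, the sum of the first three terms is at most
$-\frac12c^2(2-c^2)(D+P)$. By \eqref{eq:eps}, $\Delta\leq0$ for all $t$ small
enough, independently of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $c\in(0,\sqrt2)$. By \eqref{eq:compare}, $\Phi\circ g\in\Gamma_b$ for every
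$g\in\Gamma_c$, and
\[
\gamma(b)\leq(1+\Lambda t)(1+\beta t)\gamma(c)=\gamma(c)\big(1+O(t)\big).
\]
As $c-b\geq c\ve t/2$, letting $t\to0$ gives \eqref{eq:slope}. The conclusion
follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Ambrosetti and P.~H. Rabinowitz.
Dual variational methods in critical point theory and applications.
{\em J. Funct. Anal.}, 14:349--381, 1973.

\bibitem{BR} J.~Bellazzini and D.~Ruiz.
Finite energy traveling waves for the Gross--Pitaevskii equation in the
subsonic regime. {\em Amer. J. Math.}, 145:109--149, 2023.

\bibitem{BGS} F.~B\'ethuel, P.~Gravejat, and J.-C. Saut.
Existence and properties of travelling waves for the Gross--Pitaevskii equation.
In {\em Stationary and time dependent Gross--Pitaevskii equations},
Contemp. Math. 473. Amer. Math. Soc., 2008.

\bibitem{dLDLM} A.~de Laire, G.~Dujardin, and S.~L\'opez-Mart\'inez.
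Numerical computation of dark solitons of a nonlocal nonlinear Schr\"odinger
equation. {\em J. Nonlinear Sci.}, 34, 2024. arXiv:2304.02334.

\bibitem{dLLM} A.~de Laire and S.~L\'opez-Mart\'inez.
Existence and decay of traveling waves for the nonlocal Gross--Pitaevskii
equation. {\em Comm. Partial Differential Equations}, 47, 2022.
Statements are cited from the preprint version, arXiv:2111.05828.

\bibitem{dLLM2} A.~de Laire and S.~L\'opez-Mart\'inez.
Gray and black solitons of nonlocal Gross--Pitaevskii equations: existence,
monotonicity and nonlocal-to-local limit. arXiv:2408.03870, 2024.

\bibitem{dLM} A.~de Laire and P.~Mennuni.
Traveling waves for some nonlocal 1D Gross--Pitaevskii equations with nonzero
conditions at infinity. {\em Discrete Contin. Dyn. Syst.}, 40:635--682, 2020.

\bibitem{GLQW} C.~Gui, S.~Lai, G.~Qin, and J.~Wei.
Planar Gross--Pitaevskii traveling waves at every subsonic speed.
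arXiv:2609.08906, 2026.

\bibitem{Jeanjean97} L.~Jeanjean.
Existence of solutions with prescribed norm for semilinear elliptic equations.
{\em Nonlinear Anal.}, 28:1633--1659, 1997.

\bibitem{Jeanjean} L.~Jeanjean.
On the existence of bounded Palais--Smale sequences and application to a
Landesman--Lazer-type problem set on $\R^N$.
{\em Proc. Roy. Soc. Edinburgh Sect. A}, 129:787--809, 1999.

\bibitem{JT} L.~Jeanjean and J.~F. Toland.
Bounded Palais--Smale mountain-pass sequences.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 327:23--28, 1998.

\bibitem{MW} J.~Mawhin and M.~Willem.
{\em Critical point theory and Hamiltonian systems}. Springer, 1989.

\bibitem{Modica} L.~Modica.
The gradient theory of phase transitions and the minimal interface criterion.
{\em Arch. Rational Mech. Anal.}, 98:123--142, 1987.

\bibitem{Struwe} M.~Struwe.
The existence of surfaces of constant mean curvature with free boundaries.
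{\em Acta Math.}, 160:19--64, 1988.

\end{thebibliography}
\end{document}
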